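# A short proof of Steinberg's theorem on faithful completely reducible representations of finite semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberg determined the least number of irreducible constituents in a faithful completely reducible representation of a finite semigroup over an arbitrary field, generalizing theorems of Gaschütz, Žmud′ and Rhodes. We give a short, self-contained proof of the full theorem. After one counting lemma, the lower bound comes from a common eigenvector and the upper bound from an explicit idempotent. No Clifford theory, induced modules, Schur indices, Wedderburn theory or radicals are used.

## 1. The theorem

Let $K$ be a field of characteristic $p\ge 0$, with algebraic closure $F$. The condition $p\nmid n$ is vacuous when $p=0$. Representations are finite dimensional.

For a finite group $G$, let $\operatorname{Soc}(G)$ be the product of its minimal normal subgroups and $A(G)$ the product of the abelian ones. A normal subgroup is *$k$-generated* if it is the normal closure in $G$ of $k$ elements, not necessarily distinct.

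Let $S$ be a finite nonempty semigroup, and let $S^1$ be $S$ with an identity adjoined. A $KS$-module $V$ is *faithful* if distinct elements of $S$ act differently on it. It is *simple* if $SV\neq0$ and its only submodules are $0$ and $V$. A composition factor of a module is either simple or *null*, that is, killed by $S$.

The $\mathscr J$-class of $s$ is $J_s=\{t: S^1tS^1=S^1sS^1\}$, and $J_s\le J_t$ means $s\in S^1tS^1$. A class is *regular* if it contains an idempotent. In each regular class $J$ fix an idempotent $e_J$, and let $G_J$ be the group of units of the monoid $e_JSe_J$. Define

$$s\equiv_J t\iff \text{for all }x,y\in J,\ \ xsy=xty\text{ whenever one of these two products lies in }J.$$

This is a congruence (see Lemma 4). A regular class $J$ is *irreducible* if there are $s,t\in S$ such that

$$s\not\equiv_J t,\quad\text{but}\quad s\equiv_{J'}t\ \text{ for all regular }J'<J. \tag{I}$$

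Put

$$M_J=\{a\in e_JSe_J: a\equiv_{J'}e_J\text{ for all regular }J'<J\},\qquad N_J=M_J\cap G_J .$$

Then $N_J$ is a normal subgroup of $G_J$. For irreducible $J$, let $k_J$ be the least *positive* integer such that $\operatorname{Soc}(G_J)\cap N_J$ is $k_J$-generated in $G_J$. In particular, $k_J=1$ if $N_J$ is trivial.

**Theorem** (Steinberg [St, Theorem 3.9]). *For $k\ge0$ the following are equivalent.*

1. *Some direct sum of $k$ simple $KS$-modules is faithful.*
2. *Some direct sum of simple $KS$-modules is faithful, and some faithful $KS$-module has exactly $k$ simple composition factors (and any number of null ones).*
3. *The intersection of the congruences $\equiv_J$ is equality, $p\nmid|A(G_J)\cap N_J|$ for every irreducible $J$, and $k\ge\sum_{J\text{ irreducible}}k_J$.*

## 2. Previous work and what is new

For groups over $\mathbb C$, the theorem is due to Gaschütz [G1] when $k=1$ and to Žmud′ [Z] in general. Nakayama [N] treated modular group representations in different terms. For semigroups, Rhodes [R] settled the case $k=1$. The existence of a faithful completely reducible representation was characterized in [R] in characteristic $0$ and in [AMSV] in general.

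There are several later treatments of the group case, including [BH, L, Sz]. Caprace, Janssens and Thilmany [CJT, §2] recently gave a short proof for $k=1$ and $p\nmid|G|$. It quotes a duality lemma from [BH] and uses Clifford's theorem, Frobenius reciprocity and Galois conjugacy. Margolis and Steinberg [MS] proved an analogue of the theorem for partial transformations. To my knowledge, the only earlier proof of the full theorem is Steinberg's, which passes through about thirty preliminary results.

What is new here is the proof. Its main step is to replace each nonabelian minimal normal subgroup by a single cyclic subgroup of order prime to $p$. Faithfulness can then be tested with linear characters of an abelian subgroup, which need not be normal. The idempotent of each such character selects a suitable simple $KS$-module directly, so no representation of the socle or of $G_J$ has to be built first.

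| Step | Tools in [St] | Here |
|---|---|---|
| Generators versus characters | Sylow decomposition, Pontryagin duals, contragredients, Wedderburn's theorem | One induction (Lemma 1) |
| Lower bound for groups | Theorems of Maschke and Clifford, Schur indices | One eigenvector (Lemma 3(a)) |
| Test for faithfulness | Stability, Green's lemma | Multiplication by an inverse in $G_J$ (Lemma 4(c)) |
| Constructing simple modules | Outer tensor products, induction, Frobenius reciprocity, Clifford's theorem, Schur indices, the Clifford–Munn–Ponizovskiĭ correspondence | One idempotent for each module |
| $(2)\Rightarrow(1)$ | Results on the Rhodes radical from [AMSV] | One more idempotent |

Several ingredients are known, and I reprove them so that nothing is hidden.

- Working one irreducible class at a time is Steinberg's strategy.
- Lemma 1 is a counting form of the fact that a finite semisimple $\mathbb ZG$-module and its dual need equally many generators [L, St]. Counting generating tuples by means of complements is an idea of Gaschütz [G2].
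- Lemma 2 is standard; compare [St, Propositions 2.6 and 2.8].
- Lemma 5(a),(b) is the easy part of Clifford–Munn–Ponizovskiĭ theory (see [GMS]). Part (c) is due to Rhodes [R], and part (d) is a case of [St, Lemma 3.7].

Besides elementary group theory, linear algebra and Schur's lemma, we use only two facts. Every element of a finite semigroup has an idempotent power, and one-sided inverses in a finite monoid are two-sided.

## 3. Groups

Let $G$ be a finite group. A *character* of a finite abelian group is a homomorphism into $F^\times$. An abelian group of order $n$ with $p\nmid n$ has exactly $n$ characters. Call a tuple of characters of a finite $\mathbb ZG$-module *separating* if their common kernel contains no nonzero submodule.

**Lemma 1.** *Let $A$ be a finite semisimple $\mathbb ZG$-module with $p\nmid |A|$. The number $\operatorname{gen}(A)$ of $k$-tuples generating the module $A$ equals the number $\operatorname{sep}(A)$ of separating $k$-tuples of characters of $A$.*

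*Proof.* Both numbers are $1$ if $A=0$. Otherwise write $A=C\oplus M$ with $M$ simple and $C$ semisimple.

A generating tuple of $A$ projects to one of $C$. Fix a generating tuple $(c_i)$ of $C$, and let $(m_i)\in M^k$. The submodule generated by the $c_i+m_i$ projects onto $C$. If it is proper, it meets $M$ trivially and so is the graph of a homomorphism $C\to M$. Thus $(c_i+m_i)$ fails to generate exactly when $(m_i)=(f(c_i))$ for some $f\in\operatorname{Hom}_G(C,M)$. This $f$ is unique, because the $c_i$ generate $C$. Hence

$$\operatorname{gen}(A)=\operatorname{gen}(C)\,\bigl(|M|^k-|\operatorname{Hom}_G(C,M)|\bigr).$$

A separating tuple on $A$ restricts to one on $C$. Fix a separating tuple $(\gamma_i)$ on $C$, and extend it to $A$ by characters $(\mu_i)$ of $M$. A nonzero submodule in the common kernel meets $C$ trivially and so is the graph of a homomorphism $M\to C$. Thus the extension fails to separate exactly when $(\mu_i)=(\gamma_i\circ(-f))$ for some $f\in\operatorname{Hom}_G(M,C)$. This $f$ is unique, because the difference of two such maps has image in $\bigcap_i\ker\gamma_i$. Hence

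$$\operatorname{sep}(A)=\operatorname{sep}(C)\,\bigl(|M|^k-|\operatorname{Hom}_G(M,C)|\bigr).$$

By Schur's lemma, both Hom groups have order $|\operatorname{End}_G(M)|^n$, where $n$ is the multiplicity of $M$ in $C$. Induction on $|A|$ finishes the proof. ∎

For the rest of this section fix $N\trianglelefteq G$, and put
$$A=A(G)\cap N,\qquad L=\operatorname{Soc}(G)\cap N.$$
Let $T_1,\dots,T_r$ be the nonabelian minimal normal subgroups of $G$ contained in $N$. By minimality, each $T_j$ has trivial centre.

**Lemma 2.** *Under conjugation, $A$ is a semisimple $\mathbb ZG$-module, and $L=A\times T_1\times\dots\times T_r$. For $k\ge1$, $L$ is $k$-generated if and only if $A$ is.*

*Proof.* If $H\trianglelefteq G$, then a minimal normal subgroup either lies in $H$, or meets $H$ trivially and centralizes it. So the product $A_0$ of the abelian minimal normal subgroups lying in $N$ is the direct product of some of them. Each $T_j$ centralizes the product of $A_0$ and the other $T_i$, and therefore meets it trivially. Thus the minimal normal subgroups of $G$ lying in $N$ generate $L_0=A_0\times T_1\times\dots\times T_r$, which has centre $A_0$.

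Choose $C\trianglelefteq G$ maximal subject to $C\cap N=1$. Suppose a minimal normal subgroup $M$ is not contained in $L_0C$. Then the product $L_0\times C\times M$ is direct, so $CM\cap N$ contains no minimal normal subgroup of $G$ and is trivial. This contradicts the choice of $C$. Hence $L\le L_0C\cap N=L_0$, and so $L=L_0$. Since $A(G)$ centralizes $\operatorname{Soc}(G)$, we also have $A_0\le A\le Z(L)=A_0$.

Normal generators of $L$ project to normal generators of $A$. Conversely, let $a_1,\dots,a_k$ normally generate $A$, and pick $1\ne t_j\in T_j$. The normal closure of $a_1t_1\cdots t_r,a_2,\dots,a_k$ centralizes no $T_j$. It therefore contains every $T_j$, hence every $a_i$, and equals $L$. ∎

**Lemma 3.** *Let $k\geq1$.*

(a) *If $N$ acts faithfully on a direct sum of simple $KG$-modules $U_1,\dots,U_k$, then $p\nmid|A|$ and $L$ is $k$-generated.*

(b) *Suppose $p\nmid|A|$ and $L$ is $k$-generated. Then there are an abelian subgroup $B\le N$ with $p\nmid|B|$ and characters $\psi_1,\dots,\psi_k$ of $B$ with the following property: every $H\trianglelefteq G$ with $1\ne H\le N$ contains an element $b\in B$ such that $\psi_i(b)\neq1$ for some $i$.*

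*Proof.* (a) The abelian group $A$ has a common eigenvector in the $F$-space $\operatorname{Hom}_K(U_i,F)$. That is, there are a nonzero $K$-linear map $\lambda_i\colon U_i\to F$ and a character $\chi_i$ of $A$ with
$$\lambda_i(au)=\chi_i(a)\lambda_i(u)\qquad(a\in A,\ u\in U_i).$$
Suppose $H\trianglelefteq G$ and $H\le\ker\chi_i$. The vectors $hu-u$, for $h\in H$ and $u\in U_i$, span a $KG$-submodule of $U_i$ contained in $\ker\lambda_i$. This submodule is proper, hence zero, so $H$ acts trivially on $U_i$.

Since $N$ acts faithfully, it follows that $(\chi_1,\dots,\chi_k)$ is separating. If $p>0$, the Sylow $p$-subgroup of $A$ is normal in $G$ and lies in the kernel of every character, so it is trivial. Lemmas 1 and 2 now show that $L$ is $k$-generated.

(b) By Lemmas 2 and 1, $A$ has a separating tuple $(\chi_1,\dots,\chi_k)$. Having trivial centre, $T_j$ is not a $p$-group, so it contains an element $t_j$ of prime order different from $p$. Put
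$$B=A\times\langle t_1\rangle\times\dots\times\langle t_r\rangle,$$
and extend each $\chi_i$ to a character $\psi_i$ of $B$ with $\psi_i(t_j)\ne1$ for all $j$. The subgroup $H$ contains a minimal normal subgroup of $G$. If this is some $T_j$, take $b=t_j$. Otherwise it is a nonzero submodule of $A$, and some $\chi_i$ is nontrivial on it. ∎

## 4. Semigroups

**Lemma 4.** *Let $J$ be a regular class and $e=e_J$.*

(a) *$eSe\cap J=G_J$. Hence the nonunits of $eSe$ lie in classes strictly below $J$.*

(b) *$s\equiv_Jt$ if and only if, for all $x,y\in S^1$, we have $exsye=extye$ whenever one of these two products lies in $G_J$. In particular, $\equiv_J$ is a congruence.*

(c) *If $s,t$ satisfy* (I), *then $\{usv,utv\}=\{e,a\}$ for some $u,v\in S$ and some $a\in M_J\setminus\{e\}$.*

*Proof.* (a) Clearly $G_J\subseteq J$. If $a\in eSe\cap J$, then $e=xay=(exe)a(eye)$ for some $x,y\in S^1$. In the finite monoid $eSe$, this forces $exe$ and $eye$, and hence $a$, to be units.

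(b) Suppose $s\equiv_Jt$ and, say, $exsye\in G_J$. Then $ex,ye\in J$, so $exsye=extye$.

Conversely, assume the stated condition, and let $x,y\in J$ with, say, $xsy\in J$. Write $x=uex'$ and $y=y'ev$ with $u,x',y',v\in S^1$. Then $xsy=u(ex'sy'e)v$, so $ex'sy'e\in eSe\cap J=G_J$. Hence $ex'sy'e=ex'ty'e$, and $xsy=xty$.

(c) By (b), after possibly interchanging $s$ and $t$, there are $x,y\in S^1$ with $g=exsye\in G_J$ and $extye\ne g$. Put $u=g^{-1}x$ and $v=ye$. Then $usv=e$, while $a=utv=g^{-1}(extye)$ lies in $eSe\setminus\{e\}$. Each $\equiv_{J'}$ is a congruence, so (I) gives $a\in M_J$. ∎

**Lemma 5.** *Let $V$ be a simple $KS$-module.*

(a) *There is a unique class $J$, called the* apex *of $V$, such that $tV\ne0\iff J\le J_t$ for all $t\in S$. It is regular.*

(b) *$e_JV$ is a simple $KG_J$-module.*

(c) *If $s\equiv_Jt$, then $s$ and $t$ act equally on $V$.*

(d) *If $J'\neq J$ is regular, then every $a\in M_{J'}$ acts on $V$ as $e_{J'}$ does.*

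*Proof.* If $\beta\in KS$ and $\beta V\ne0$, then the subspaces $x\beta V$ with $x\in S^1$ span $V$. So for $\alpha,\beta\in KS$,

$$\alpha V\neq0\ \text{ and }\ \beta V\ne0\quad\Longrightarrow\quad \alpha x\beta V\ne0\ \text{ for some }x\in S^1. \tag{$*$}$$

(a) Among the elements $s$ with $sV\ne0$, choose one with $J=J_s$ minimal. Clearly $J\le J_t$ implies $tV\neq0$. Conversely, if $tV\ne0$, then $txsV\ne0$ for some $x$. By minimality $txs\in J$, so $J\le J_t$. Uniqueness is clear.

Taking $t=s$ gives $s=u(sxs)v$ for some $u,x,v\in S^1$. Hence $s=(usx)^nsv^n$ for all $n\geq 1$. Thus all powers of $usx$ lie in $J$, and one of them is idempotent.

(b) Write $e=e_J$. By (a) and Lemma 4(a), $eV\ne0$ and the nonunits of $eSe$ kill $V$. If $0\ne w\in eV$, then $S^1w$ spans $V$. So $eV$ is spanned by $eSew$, and hence by $G_Jw$.

(c) Suppose $(s-t)V\neq0$. Applying $(*)$ twice gives $x,y\in S^1$ with $ex(s-t)yeV\ne0$. Then $exsye\ne extye$, and one of these two elements does not kill $V$, so it lies in $G_J$. By Lemma 4(b), $s\not\equiv_Jt$.

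(d) If $J<J'$, then $a\equiv_Je_{J'}$ and (c) applies. Otherwise $J\not\le J'$, so both $e_{J'}$ and $a=ae_{J'}$ kill $V$. ∎

## 5. Proof of the theorem

The implication $(1)\Rightarrow(2)$ is trivial.

### The lower bound: $(1)\Rightarrow(3)$

Let $V_1\oplus\dots\oplus V_k$ be faithful, with each $V_i$ simple. By Lemma 5(c), the intersection of the $\equiv_J$ is equality.

Let $J$ be irreducible and $e=e_J$. Number the summands so that those with apex $J$ are $V_1,\dots,V_m$. By faithfulness and Lemma 5(d), each $a\in M_J\setminus\{e\}$ acts differently from $e$ on $V_1\oplus\dots\oplus V_m$. Since $a=ae$, it does not act as the identity on $eV_1\oplus\dots\oplus eV_m$.

Such an $a$ exists by Lemma 4(c), so $m\ge1$. Moreover $N_J$ acts faithfully on $eV_1\oplus\dots\oplus eV_m$. Lemmas 5(b) and 3(a) give $p\nmid|A(G_J)\cap N_J|$ and $m\ge k_J$. Each $V_i$ has only one apex, so $k\ge\sum k_J$.

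### Two observations

The remaining implications both rest on the following observations.

**(A)** *Let $W$ be a $KS$-module and $\varepsilon\in FS$ an idempotent. If $\varepsilon$ kills $F\otimes_KV$ for every simple composition factor $V$ of $W$, then $\varepsilon$ kills $F\otimes_KW$.*

Indeed, $\varepsilon$ kills the null factors too, so it acts nilpotently on $F\otimes_KW$. A nilpotent idempotent operator is zero.

For the second observation, assume the first two conditions of (3). For each irreducible $J$, apply Lemma 3(b) to $N_J\trianglelefteq G_J$ to obtain an abelian subgroup $B_J$ with $p\nmid|B_J|$ and characters $\psi_{J,1},\dots,\psi_{J,k_J}$. Call $a$ a *test element for $J$* if either

- $a$ is an idempotent nonunit of $e_JSe_J$, or
- $a\in B_J$ and $\psi_{J,i}(a)\ne1$ for some $i$.

In both cases $a\ne e_J$.

**(B)** *If a $KS$-module $V$ is not faithful, then for some irreducible $J$, some test element for $J$ acts on $V$ as $e_J$ does.*

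To see this, let $s\ne t$ act equally on $V$. Choose a regular class $J$ minimal subject to $s\not\equiv_Jt$. Then (I) holds, so $J$ is irreducible. By Lemma 4(c), some $a\in M_J\setminus\{e_J\}$ acts as $e_J$. If $a$ is a nonunit, its idempotent power is the required test element. If $a$ is a unit, the elements of $N_J$ that act as $e_J$ form a nontrivial normal subgroup of $G_J$. This subgroup contains a test element by Lemma 3(b).

### The construction: $(3)\Rightarrow(1)$

Let $J$ be irreducible and $e=e_J$. Let $W$ be the $K$-space with basis $J$, where $s\in S$ sends $x\in J$ to $sx$ if $sx\in J$ and to $0$ otherwise. This is a $KS$-module, because $stx\in J$ forces $tx\in J$. The nonunits of $eSe$ kill $W$, by Lemma 4(a).

For $1\le i\le k_J$, put

$$\varepsilon_i=\frac1{|B_J|}\sum_{b\in B_J}\psi_{J,i}(b)^{-1}\,b\ \in FS .$$

Then $b\varepsilon_i=\psi_{J,i}(b)\varepsilon_i$ for $b\in B_J$, so $\varepsilon_i$ is idempotent. It does not kill the basis vector $e$ of $F\otimes_KW$, because the elements of $B_J$ are distinct basis vectors. By (A), $W$ has a simple composition factor $V_{J,i}$ with
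$$\varepsilon_i(F\otimes_KV_{J,i})\ne0 .$$
On this nonzero subspace, $e$ acts as $1$, each $b\in B_J$ acts as the scalar $\psi_{J,i}(b)$, and each nonunit of $eSe$ acts as $0$. Hence no test element for $J$ acts as $e$ on $\bigoplus_iV_{J,i}$.

By (B), the module $\bigoplus_{J,i}V_{J,i}$ is faithful. It has $\sum k_J$ simple summands. To reach exactly $k$, add copies of the simple module $K$ on which every element of $S$ acts as $1$.

### Passing to composition factors: $(2)\Rightarrow(1)$

The first half of (2), together with $(1)\Rightarrow(3)$, gives the first two conditions of (3). So (B) is available.

Let $W$ be faithful with $k$ simple composition factors, and let $V$ be the direct sum of these factors. Suppose $V$ is not faithful. By (B), some test element $a$ acts on $V$ as the corresponding idempotent $e=e_J$ does. The powers of $a$ form a cyclic group of order $n$ with $p\nmid n$, where $n=1$ if $a$ is idempotent. Put

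$$\bar a=\tfrac1n(a+a^2+\dots+a^n),\qquad \varepsilon=e-\bar a\in KS .$$

We have $a\bar a=\bar a^2=e\bar a=\bar ae=\bar a$. Hence $\varepsilon$ is idempotent and $(e-a)\varepsilon=e-a$. Since $a$ acts as $e$ on $V$, the element $\varepsilon$ kills $V$. By (A) it kills $W$, and then so does $e-a$. This contradicts the faithfulness of $W$. So $V$ is faithful, and the theorem is proved. ∎

**Remark.** The argument also gives Steinberg's relative form of Žmud′'s theorem [St, Theorem 2.24]. For $N\trianglelefteq G$ and $k\ge1$, the subgroup $N$ acts faithfully on some direct sum of $k$ simple $KG$-modules if and only if $p\nmid|A(G)\cap N|$ and $\operatorname{Soc}(G)\cap N$ is $k$-generated. Necessity is Lemma 3(a). Sufficiency follows from Lemma 3(b) by applying the idempotents $\varepsilon_i$ to $W=KG$.
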